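\documentclass[12pt]{amsart}
\usepackage{amssymb,slashed}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\slashed D}
\newcommand{\pd}{\slashed\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Singularities of Dirac-harmonic maps in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions in which an isolated singularity of a Dirac-harmonic map with small energy $\int(|d\phi|^2+|\psi|^4)$ is removable. This is so in dimensions two and three, and in no higher dimension. On surfaces, $\psi\in L^2$ suffices. In every dimension $n\ge4$ we also construct stationary Dirac-harmonic maps whose singular set has positive volume.
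\end{abstract}
\maketitle

\section{Introduction}

A harmonic map of finite energy on a punctured disk extends smoothly over the puncture. This is a theorem of Sacks and Uhlenbeck \cite{SU}. In higher dimensions the map $x/|x|$ is a counterexample, but Liao \cite{Li} showed that the conclusion survives if the energy is small. Behind his result, and behind the partial regularity of stationary harmonic maps \cite{Be}, stands the monotonicity formula, which carries smallness of the energy from one scale to all smaller ones.

Chen, Jost, Li and Wang \cite{CJLW} coupled the map to a spinor field. Their main result \cite[Theorem 4.7]{CJLW} says that a smooth Dirac-harmonic map on a punctured surface extends smoothly if $\int(|d\phi|^2+|\psi|^4)<\infty$. Weak solutions on surfaces with $\psi\in W^{1,4/3}$ were later shown to be smooth \cite{WX,CJWZ}. In dimension $n\ge3$ the spinor contributes a term without a sign to the monotonicity formula. Wang and Xu \cite{WX} proved regularity when the scaled energy is small on \emph{all} balls. To work with smallness on one ball they assumed $\nabla\psi\in L^p$ for some $p>2n/3$, and they then obtained a singular set of vanishing $\cH^{n-2}$ measure for stationary solutions. The same hypothesis is used in \cite{JLZ,JWZ}. To our knowledge, it has not been decided in any dimension $n\ge3$ whether the energy alone suffices.

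We now fix the setting. Let $M$ be a Riemannian spin manifold of dimension $n$, and let $N$ be a closed Riemannian manifold. Consider a map $\phi:M\to N$ and a section $\psi$ of $\Sigma M\otimes\phi^{-1}TN$. This bundle has a natural connection $\tn$ and a Dirac operator $\D=e_\alpha\cdot\tn_\alpha$. All inner products are real parts of Hermitian ones, and $\phi_\alpha=d\phi(e_\alpha)$. Dirac-harmonic maps, which we also call \emph{solutions}, are the critical points of $\int(|d\phi|^2+\la\psi,\D\psi\ra)$. They satisfy
\begin{equation}\label{EL}
\tau(\phi)=\cR,\qquad \D\psi=0,\qquad\text{where}\quad
\la\cR,V\ra=\tfrac12\la\psi,e_\alpha\cdot R^N(V,\phi_\alpha)\psi\ra .
\end{equation}

Our purpose is to settle the removable singularity problem in every dimension. Let $(\phi,\psi)$ be a smooth solution on a punctured ball.
\begin{itemize}
\item If $n=2$, the singularity is removable when $d\phi\in L^2$ and $\psi\in L^2$. The exponent for $\psi$ is optimal (Theorem \ref{two}).
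\item If $n=3$, it is removable when $\int|\psi|^4\le\Lambda$ and $\int|d\phi|^2\le\ve(\Lambda)$, and an interior estimate holds (Theorem \ref{three}). Nothing is assumed about $\nabla\psi$, about stationarity, or about smaller balls.
\item If $n\ge4$, there is a target for which non-removable singularities occur with arbitrarily small energy (Theorem \ref{point}).
\end{itemize}
For $n\ge4$ we show in addition that the partial regularity theorem of \cite{WX} is false without an extra hypothesis on $\psi$. The singular set can have positive volume, even if $\nabla\psi\in L^p$ for all $p<2(n-1)/3$ (Theorem \ref{fat}). Informally, the spinor can confine the energy to a tube of width $\delta$ around a line. Such a tube has energy of order $\delta^{n-3}$, which is small only if $n\ge4$.

Several ideas come from elsewhere. Jiang, Li and Yu \cite{JLY} recently produced singular stationary harmonic maps by correcting the target metric along a graph; Lemma \ref{realize} and the scheme of Theorem \ref{fat} are close to their method. Choosing a connection to fit a given spinor goes back to Loss and Yau \cite{LY}. The case $n=2$ is a short consequence of H\'elein's holomorphic frames \cite{He,Sh} and of \cite{CJLW}. For $n=3$ we use defect measures as in Lin \cite{Lin}. We do not decide whether partial regularity holds for all stationary weak solutions when $n=3$. The targets in our examples are part of the construction.

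Section 2 recalls the energy-momentum tensor. Section 3 contains the examples, and Section 4 the removable singularity theorems.

\section{The energy-momentum tensor}

Embed $N$ isometrically in $\R^K$, with second fundamental form $\mathrm{II}$. Then $\psi$ is a $K$-tuple of ordinary spinors, and a solution satisfies \cite[Section 3]{CJLW}
\begin{equation}\label{ext}
|\Delta\phi|\le C(|d\phi|+|\psi|^2)|d\phi|,\qquad
\pd\psi=\mathrm{II}(\phi_\alpha,e_\alpha\cdot\psi).
\end{equation}
On $\R^n$, the rescaling $(\phi(x_0+rx),r^{1/2}\psi(x_0+rx))$ of a solution is a solution. Set
\[
T_{\alpha\beta}=2\la\phi_\alpha,\phi_\beta\ra-\delta_{\alpha\beta}|d\phi|^2+\la\psi,e_\alpha\cdot\tn_\beta\psi\ra .
\]
Since $\psi$ is tangent to $N$, we may replace $\tn$ here by the componentwise derivative $\nabla$. A weak solution with $\phi\in W^{1,2}$ and $\psi\in L^4\cap W^{1,4/3}$ is \emph{stationary} if $T$ is divergence free as a distribution \cite{WX}. The next identity is the computation in \cite[Proposition 3.3]{CJLW}.

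\begin{lem}\label{cons}
If $(\phi,\psi)$ is smooth and $\D\psi=0$, then $\tr T=(2-n)|d\phi|^2$ and
$(\dv T)_\beta:=\nabla_\alpha T_{\alpha\beta}=2\la\tau(\phi)-\cR,\phi_\beta\ra$.
\end{lem}

\begin{proof}
The trace formula is immediate. The first two terms of $T$ have divergence $2\la\tau(\phi),\phi_\beta\ra$. By $\D\psi=0$, the third has divergence $\la\psi,e_\alpha\cdot[\tn_\alpha,\tn_\beta]\psi\ra$. The curvature of $\Sigma M$ contributes a multiple of $\la\psi,\mathrm{Ric}(e_\beta)\cdot\psi\ra=0$. The curvature of $N$ contributes $-2\la\cR,\phi_\beta\ra$.
\end{proof}

Take a solution on a domain in $\R^3$ and a smooth function $\chi$. Integrating the divergence of $\chi T(\cdot,x-y)$ gives
\begin{equation}\label{poh}
\int_{B_\rho(y)}\!\chi|d\phi|^2=\rho\int_{\partial B_\rho(y)}\!\chi\big(|d\phi|^2-2|\phi_r|^2-\la\psi,\partial_r\cdot\nabla_r\psi\ra\big)+\int_{B_\rho(y)}\!T(\nabla\chi,x-y).
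\end{equation}
This remains true if $y$ is an isolated singularity with $d\phi\in L^2$ and $\psi\in L^4$. Indeed, a cut-off argument shows that the equations hold across $y$ in distributions. Hence $\nabla\psi\in L^{4/3}_{loc}$ and $T\in L^1_{loc}$, so that $\liminf_{s\to0}s\int_{\partial B_s(y)}|T|=0$.

\section{Geometric aspects: singular solutions}

In this section $n\ge4$, $m=n-1$, and the domain is flat.

Let $(Y,g)$ be a closed manifold with an $\mathfrak{so}(k)$-valued $1$-form $A$ of curvature $F$. Let $\phi$ be a map into $Y$ and let $\psi$ take values in $\Sigma\otimes_\R\R^k$, where $\Sigma$ is the spinor space. We call $(\phi,\psi)$ a \emph{$(g,A)$-solution} if \eqref{EL} holds with $\tn=d+\phi^*A$ and with $F$ in place of $R^N$.

\begin{lem}\label{KK}
Let $N=Y\times S^k$ have the metric $g+|dz+Az|^2$, where $z\in S^k\subset\R^k\oplus\R$ and $A$ acts on $\R^k$. Then every $(g,A)$-solution is a Dirac-harmonic map into $N$.
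\end{lem}

\begin{proof}
The map $-1$ of $\R^k$ induces an isometry of $N$, and $Y\times\{(0,1)\}$ is a component of its fixed set. This submanifold is therefore totally geodesic. Its normal bundle is $\R^k$ with the connection $d+A$, and we regard $\psi$ as normal. The same isometry shows that components of $R^N$ with exactly three normal entries vanish. So $\cR$ is tangent to $Y$ and is computed from $F$.
\end{proof}

The tensor $T$ depends only on $G=\phi^*g$, $a=\phi^*A$ and $\psi$. For embeddings, its conservation is the only obstruction to solving the map equation.

\begin{lem}\label{realize}
Let $\phi:X\to Y$ be smooth, $E\subset X$ compact, and $O\supset\phi(E)$ open, with $\phi:\phi^{-1}(O)\to O$ a proper embedding. Suppose that $(\phi,\psi)$ is a $(g,A)$-solution on $X\setminus E$. Let $G$ and $a$ be smooth extensions of $\phi^*g$ and $\phi^*A$ from $X\setminus E$ to $X$, with $G>0$ on $E$. Assume that $\D\psi=0$ and $\dv T=0$ for the data $(G,a,\psi)$. Then $g$ and $A$ can be changed on a compact subset of $O$ so that they pull back to $G$ and $a$, and $(\phi,\psi)$ is a $(g,A)$-solution on $X$.
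\end{lem}

\begin{proof}
First change $g$ and $A$ in a tubular neighborhood of the image so that they pull back to $G$ and $a$. The defect $P=\tau(\phi)-\cR$ then has compact support in $\phi^{-1}(O)$. By Lemma \ref{cons} it is normal to the image. Choose $w\in C_c^\infty(O)$ with
\begin{equation}\label{conf}
w=0,\qquad \nabla w=P/|d\phi|^2\qquad\text{along }\phi .
\end{equation}
Replacing $g$ by $e^{2w}g$ does not affect $G$, $\D$ or $\cR$. It changes $\tau(\phi)$ by $2dw(\phi_\alpha)\phi_\alpha-|d\phi|^2\nabla w=-P$.
\end{proof}

From now on $k=\dim_\R\Sigma$ and we identify $\R^k$ with $\Sigma$. A twisted spinor is then a real endomorphism $\Psi$ of $\Sigma$, with $\tn\Psi=d\Psi-\Psi a$ and $\la\Psi,\Psi'\ra=\tr(\Psi^T\Psi')$. Vectors act on $\Sigma$ by Clifford multiplication. A product of one or three of the $e_\alpha$ has trace zero, because it anticommutes with some other $e_\beta$. Write $x=(x',t)\in\R^m\times\R$, $r=|x'|$ and $\omega=x'/r$.

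\begin{pro}\label{tube}
There are a torus $Y_0$, a quotient of $\R^m\times\mathbb C$, and a pair $(g_0,A_0)$ on $Y_0$ which near $0$ is the Euclidean metric and the zero form, with the following property. There is a smooth $(g_0,A_0)$-solution $(\phi_0,\Psi_0)$ on $\R^m\times\R/2\pi\Z$ such that $\phi_0$ is an embedding and
\begin{equation}\label{tail}
\phi_0=(r^{1-m}\omega,\ b(r)e^{it}),\qquad\Psi_0=r^{1-m}\omega,\qquad\phi_0^*A_0=0\qquad(r\ge1).
\end{equation}
Here $b$ and all its derivatives decay exponentially.
\end{pro}

\begin{proof}
For $r\ge1$ let $b=r^{1-m/2}K_{m/2-1}(r)$, the positive decreasing solution of $\Delta b=b$. Extend it to a smooth radial function on $\R^m$ with $b'<0$ for $r>0$. Let $c(r)$ be smooth and positive for $r>0$, equal to $r$ near $0$ and to $r^{1-m}$ for $r\ge1$. The map $\phi_0=(c(r)\omega,b(r)e^{it})$ is a proper embedding into $Y_0\setminus\{0\}$, where $Y_0$ is a large flat torus. It is harmonic for $r\ge1$.

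Let $G$ be the induced metric. By symmetry, $2G-(\tr G)I$ has divergence $2\la\Delta\phi_0,d\phi_0\ra=d\eta$, where $\eta=\eta(r)$ is smooth on $\R^m$ and vanishes for $r\ge1$. The tensor
\[
S=-\eta\,(dx'^2-m\,dt^2)
\]
is symmetric and trace free, and $\dv S=-d\eta$. We now realize $S$ as the spinor part of $T$.

Let $f$ be a smooth positive radial function on $\R^m$ equal to $r^{1-m}$ for $r\ge1$. Put $v=\nabla\log f$ and $B=S/(kf^2)$. Define skew endomorphisms
\[
\hat a_\beta=\frac{e_\beta v+v_\beta}{1-m}+B_{\beta\gamma}e_\gamma\quad(\beta\le m),\qquad \hat a_n=B_{n\gamma}e_\gamma .
\]
Since $B$ is symmetric and trace free,
\begin{equation}\label{alg}
e_\beta\hat a_\beta=v,\qquad -f^2\tr(e_\alpha\hat a_\beta)=S_{\alpha\beta}.
\end{equation}
Let $U=\cos\vartheta(r)\,e_n+\sin\vartheta(r)\,\omega$, where $\vartheta$ is smooth, $\vartheta=0$ near $0$ and $\vartheta=\pi/2$ for $r\ge1$. Then $U$ is orthogonal and $U^2=-1$. Set
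\[
\Psi_0=fU,\qquad a=U^{-1}\hat aU+U^{-1}dU .
\]
Then $\tn_\beta\Psi_0=f(v_\beta-\hat a_\beta)U$. By \eqref{alg}, $\D\Psi_0=0$ and $\la\Psi_0,e_\alpha\tn_\beta\Psi_0\ra=S_{\alpha\beta}$. Thus $\dv T=0$.

For $r\ge1$ and $\beta\le m$ we have $\hat a_\beta=(e_\beta\omega+\omega_\beta)/r=U^{-1}\partial_\beta U$, and $\hat a_n=0$. Hence $a=-d(U^2)=0$ there. So for $r>1$ the pair is a solution for the flat metric and $A=0$. Apply Lemma \ref{realize} with $E=\{r\le1\}$ and $O=Y_0\setminus\{0\}$.
\end{proof}

Next we insert a single singular point into this tube.

\begin{thm}\label{point}
For each $n\ge4$ there is a closed manifold $N$ with the following property. There are solutions $(\phi_R,\psi_R)$ into $N$, $R\ge1$, which are smooth on $B_1\setminus\{0\}\subset\R^n$, such that $\phi_R$ has no limit at $0$ and
\[
\int_{B_1}|d\phi_R|^2\le CR^{3-n},\qquad\int_{B_1}|\psi_R|^q\le C_qR^{q/2-n+1}\quad(q\ge2).
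\]
In particular $\int_{B_1}(|d\phi_R|^2+|\psi_R|^4)\to0$ as $R\to\infty$.
\end{thm}

\begin{proof}
Give $S^n$ a smooth metric $g_*=ds^2+j(s)^2g_{S^{n-1}}$, $0\le s\le4$, with $j(s)=s$ for $s\le1$ and $j(4-s)=j(s)$. The sphere $\{s=2\}$ is totally geodesic. Write $\rho=|x|$ and let $u(x)=(s(\rho),x/\rho)\in S^n$. Here $s(\rho)$ is smooth and nonincreasing, equal to $2$ for $\rho\le1/2$ and to $\rho^{1-n}$ for $\rho\ge1$. The map $u$ has finite energy on $\R^n$ and is harmonic outside $E=\{1/2\le\rho\le1\}$ and the origin.

Lift $(\phi_0,\Psi_0)$ to $\R^n$ and put $\phi=(\phi_0,u)$ on $X=\R^n\setminus\{0\}$. For each $\sigma>0$, the pair $(\phi,\Psi_0)$ is a $(g_0+\sigma^2g_*,A_0)$-solution on $X\setminus E$.

A rotationally invariant symmetric tensor is divergence free exactly when it has the form
\[
\eta\,d\rho^2+\Big(\eta+\frac{\rho\eta'}{n-1}\Big)(I-d\rho^2),\qquad\eta=\eta(\rho).
\]
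Outside $E$, the energy-momentum tensor of $u$ has this form. Extend its $\eta$ smoothly across $E$. The linear map $H\mapsto2H-(\tr H)I$ is invertible for $n\ne2$. We thus obtain a symmetric tensor $H$ on $X$ which equals $u^*g_*$ outside $E$ and satisfies $\dv(2H-(\tr H)I)=0$. Since $\phi_0$ is an immersion, we can fix $\sigma$ so small that $G=\phi_0^*g_0+\sigma^2H$ is positive on $E$. The data $(G,\phi_0^*A_0,\Psi_0)$ satisfy $\D\Psi_0=0$ and $\dv T=0$.

Let $O$ be the complement of the closure of $\phi(X\setminus\{1/4<\rho<2\})$. The map $\phi_0$ embeds $\overline B_2$. Moreover $s\ge1$ on $E$, while $s\le2^{1-n}$ for $\rho\ge2$. Hence $\phi(E)\subset O$, and $\phi$ is a proper embedding over $O$. Lemmas \ref{realize} and \ref{KK} now give a solution $(\phi,\psi)$ on $X$ into a closed manifold, with no limit at $0$.

By \eqref{tail} and periodicity in $t$, the integrals of $|d\phi|^2$ and $|\psi|^q$ over $B_R$ are $O(R)$. Take $\phi_R=\phi(R\,\cdot)$ and $\psi_R=R^{1/2}\psi(R\,\cdot)$.
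\end{proof}

Thin tubes can also be placed side by side.

\begin{thm}\label{fat}
Let $n\ge4$, let $M=T^{n-1}\times S^1=\R^n/(2\pi\Z)^n$ have the trivial spin structure, and let $Z\subset T^{n-1}$ be nonempty, closed and nowhere dense. There are a closed manifold $N$ and a stationary Dirac-harmonic map $(\phi,\psi)$ from $M$ to $N$ such that:
\begin{enumerate}
\item $(\phi,\psi)$ is smooth off $Z\times S^1$, and $\phi$ is essentially discontinuous at every point of $Z\times S^1$;
\item $\psi\in L^q$ for all $q<2(n-1)$, and $\nabla\psi\in L^p$ for all $p<2(n-1)/3$.
\end{enumerate}
In particular, the singular set can have positive volume.
\end{thm}

\begin{proof}
Start with $Y=Y_0\times M$, the metric $g_0+dx^2$, and the form $A_0\oplus0$ on $\R^k\oplus\R^k$. The pair $\phi(x)=(0,x)$, $\Psi=(0,I)$ is a solution. Choose disjoint closed balls $\overline B_{2\rho_j}(p_j)\subset T^m\setminus Z$, with $\rho_j\to0$, whose centers accumulate exactly at $Z$. We modify the solution in each tube $B_{2\rho_j}(p_j)\times S^1$.

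\emph{Step 1: one tube.} Drop the index $j$ and take the center as origin. Let $\chi(r)$ be a cut-off function equal to $1$ for $r\le\rho$ and to $0$ for $r\ge3\rho/2$. Call $\{\rho\le r\le3\rho/2\}$ the shell. For a large integer $\ell$ put
\[
\phi=(u,x),\qquad u=\chi\,\phi_0(\ell x),\qquad\Psi=\big(\chi\,\ell^{1/2}\Psi_0(\ell x),\ v(r)I\big).
\]
Near the shell, $u$ lies in the flat part of $Y_0$, and the first component of $\Psi$ is $f\omega$ with $f=\chi\ell^{3/2-m}r^{1-m}$. The function $f_1=f'+(m-1)f/r$ is supported in the shell. Define $v>0$ and $\kappa$ by
\[
v(r)^2=1+2\int_r^{2\rho}ff_1,\qquad\kappa=f_1/v .
\]
Then $v'=-\kappa f$, and $v$ is constant on each side of the shell. So the pair is a solution off the shell. We make three corrections, all supported over the shell in the factor $M$ of $Y$.

First add $\kappa\,dr\left(\begin{smallmatrix}0&\omega\\ \omega&0\end{smallmatrix}\right)$ to the connection form. Near the shell this gives
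\[
\tn_\beta\Psi=\big(\partial_\beta(f\omega)-f_1\omega_\beta\,\omega,\ 0\big).
\]
As $e_\beta\partial_\beta(f\omega)=-f_1$, we get $\D\Psi=0$. The spinor part of $T$ vanishes there, being the trace of a product of three vectors. Therefore $\dv T=2\la\Delta u,du\ra=h(r)\,dr$, with $h$ supported in the shell.

Second, add to the metric of $M$ the tensor $H$ given by
\[
2H-(\tr H)I=\frac{rh}{m-1}(dx'^2-dr^2).
\]
The right side has divergence $-h\,dr$, so now $\dv T=0$. The defect $P=\tau(\phi)-\cR$ is thus normal to the graph, and it is supported in the shell.

Third, multiply the metric $g$ so obtained by $e^{2w}$, where
\[
w(y,x)=\zeta(y)\,g\big(P(x),(y-u(x),0)\big)\big/|d\phi(x)|^2 .
\]
Here $\zeta$ is a fixed cut-off function supported in the flat part of $Y_0$ and equal to $1$ near $0$. This $w$ satisfies \eqref{conf}, so we have a solution.

As $\ell\to\infty$, both $u$ and $f$ tend to $0$ in $C^\infty$ on the shell, by \eqref{tail}. Hence $v-1$ and all three corrections tend to $0$ in $C^\infty$.

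\emph{Step 2: all tubes.} Choose $\ell_j\ge2^j$ so large that $u$, $f$ and $v-1$ on the $j$th shell, and the corrections over it, have $C^j$ norm at most $2^{-j-2}$. Using the first $J$ tubes gives smooth $(g_J,A_J)$-solutions, and $(g_J,A_J)$ converges smoothly to a metric and a connection form. Let $2\le q<2m$ and $4/3\le p<2m/3$. By scaling, the integrals over the $j$th tube of
\[
|d\phi|^2,\qquad|\Psi|^q,\qquad(|\nabla\Psi|+|d\phi||\Psi|)^p
\]
are bounded by a constant times the sum of its volume and $\ell_j^{2-m}$, $\ell_j^{q/2-m}$, $\ell_j^{3p/2-m}$ respectively. These bounds are summable. So the maps converge strongly in $W^{1,2}$, and the spinors in $L^q\cap W^{1,p}$. As $m\ge3$, the values $q=4$ and $p=4/3$ are allowed. The weak equations and the stationarity identity therefore pass to the limit, with $N$ as in Lemma \ref{KK}. Finally, the oscillation of $\phi$ on each cross-section of each tube is bounded below. This gives (1).
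\end{proof}

\section{Analytic aspects: removable singularities}

\subsection{Surfaces}
By conformal invariance it suffices to treat the unit disk $D$.

\begin{thm}\label{two}
Let $(\phi,\psi)$ be a smooth solution on $D\setminus\{0\}$ with $\int_D|d\phi|^2<\infty$. It extends smoothly to $D$ if and only if $\liminf_{r\to0}\int_{|z|=r}|\psi|=0$. This condition holds if $\psi\in L^2(D)$.
\end{thm}

A constant map with a spinor having a simple pole shows that $L^2$ cannot be replaced by weak $L^2$.

\begin{proof}
Necessity is clear, and the last assertion follows from the Cauchy--Schwarz inequality. For sufficiency, rescale so that $\|d\phi\|_2$ is small. Let $\Pi$ be the orthogonal projection of $\R^K$ onto $T_\phi N$, and let $\Omega=\Pi\,d\Pi-d\Pi\,\Pi$. Then $\tn\psi=(d+\Omega)\psi$. One half-spinor component of $\psi$, and the conjugate of the other, satisfy $\partial_{\bar z}f+\Omega_{\bar z}f=0$.

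We follow \cite[Section 4.1]{He}. Let $P\in W^{1,2}(D,SO(K))$ minimize the $L^2$ norm of $\Omega^P=P^TdP+P^T\Omega P$. Then $\|dP\|_2\le C\|d\phi\|_2$, and $\Omega^P=*d\xi$ with $\xi\in W^{1,2}_0$. The entries of $\Delta\xi$ are sums of Jacobians of functions whose gradients have $L^2$ norm at most $C\|d\phi\|_2$. The Lorentz space form of Wente's inequality \cite[Theorem 3.4.1]{He} gives $\|\Omega^P\|_{L^{2,1}}\le C\|d\phi\|_2^2$.

Since $1/z\in L^{2,\infty}$, the equation $S=I+\frac1{\pi z}*(1_DS\,\Omega^P_{\bar z})$ has a solution with $\|S-I\|_\infty\le1/2$. The function $SP^Tf$ is holomorphic on $D\setminus\{0\}$, and its modulus is comparable to $|f|$. By hypothesis its negative Laurent coefficients vanish. Hence $\psi$ is bounded near $0$, and \cite[Theorem 4.7]{CJLW} applies.
\end{proof}

\subsection{Estimates in dimension three}
We work in $\R^3$, and treat other metrics in Section \ref{curved}. For a ball $B$ of radius $r$ define the scale invariant quantities
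\begin{gather*}
e(B)=\frac1r\int_B|d\phi|^2,\qquad
\theta(B)=e(B)+\Big(r^{-5/2}\int_B|\psi|\Big)^2,\\
\lambda(B)=1+\frac1r\int_B|\psi|^4,\qquad Q(B)=\theta(B)^2\lambda(B).
\end{gather*}
We shall not show directly that $\int|\psi|^4$ decays. Instead we let $\lambda$ grow and control only $Q$.

Let $\Gamma$ be the fundamental solution of $\pd$, so that $|\Gamma|\le C|x|^{-2}$. Put $\cM_jf(x)=\sup_{r>0}r^{j-3}\int_{B_r(x)}|f|$. By the Cauchy--Schwarz inequality, $\cM_1(fg)^2\le\cM_2(f^2)\cM_0(g^2)$. The inequality of Muckenhoupt and Wheeden \cite{MW} says that $\int(|x|^{-2}*|f|)^pw\le C\int(\cM_1f)^pw$ for every weight $w\in A_\infty$ and $0<p<\infty$. Consequently
\begin{equation}\label{mw}
\int\big(|x|^{-2}*|fg|\big)^pw\le C\int\cM_2(f^2)^{p/2}\,\cM_0(g^2)^{p/2}\,w .
\end{equation}
We also use that $\cM_0$ and $f\mapsto\nabla\Gamma*f$ are bounded on $L^p(w)$ for $w\in A_p$, $1<p<\infty$, and that $w\in A_1$ implies $w^{1-p}\in A_p$; see \cite[Chapter 7]{Du}.

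The first lemma is a form of the $\ve$-regularity theorem of \cite{WX} for smooth solutions.

\begin{lem}\label{morrey}
There is $\delta=\delta(N)>0$ with the following property. If a smooth solution on $B_1$ has $\theta(B_1)\le\delta$, and $e(B)\le\delta$ for all balls $B\subset B_1$, then
\[
\|d\phi\|_{C^{1/4}(B_{1/2})}+\|\psi\|_{C^{1,1/4}(B_{1/2})}\le C\theta(B_1)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\zeta\in C_c^\infty(B_{7/8})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{3/4}$. We have $\cM_2(1_{B_{7/8}}|d\phi|^2)\le C\delta$. Apply \eqref{ext}, \eqref{mw} and the Hardy--Littlewood--Sobolev inequality to $\zeta^3\psi=\Gamma*\pd(\zeta^3\psi)$. This gives
\[
\|\zeta^3\psi\|_8\le C\delta^{1/2}\|\zeta^3\psi\|_8+C\|\zeta^2\psi\|_{24/11}.
\]
By H\"older's inequality, $\|\zeta^2\psi\|_{24/11}\le\|\zeta^3\psi\|_8^{13/21}\|\psi\|_{L^1(B_1)}^{8/21}$. For small $\delta$ we get $\|\psi\|_{L^8(B_{3/4})}\le C\theta(B_1)^{1/2}$.

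Now use the point selection argument of \cite{Sc}. Suppose that the maximum of $(3/4-|x|)|d\phi|$ is at least $2$, and is attained at $x_0$. Rescale the ball of radius $1/|d\phi(x_0)|$ about $x_0$ to $B_1$. Then $|d\phi(0)|=1$, $|d\phi|\le2$ and $\|\psi\|_8\le C$. So $\|\Delta\phi\|_4\le C$, and $d\phi$ is bounded in $C^{1/4}(B_{1/2})$. This contradicts $e(B_1)\le\delta$ if $\delta$ is small.

Thus $|d\phi|\le16$ on $B_{5/8}$. There $|\Delta\phi|\le V|d\phi|$ with $\|V\|_4\le C$. Linear $L^p$ and Schauder estimates for \eqref{ext} finish the proof.
\end{proof}

We fix this $\delta$. The next lemma assumes nothing about small balls. It shows that $\psi$ is close to a harmonic spinor on most spheres.

\begin{lem}\label{split}
Let $(\phi,\psi)$ be a solution on $B_1$ that is smooth except possibly at one point. Let $\theta>0$ and $\lambda$ be numbers with $\theta(B_1)\le\theta$, $\lambda(B_1)\le\lambda$ and $Q:=\theta^2\lambda\le1$. Put $W=\theta+\cM_2(1_{B_1}|d\phi|^2)$. Then $\psi=\psi^0+\psi^1$ on $B_{7/8}$, where $\pd\psi^0=0$ and
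\begin{gather}
\|\psi^0\|_{C^2(B_{3/4})}\le C\theta^{1/2},\qquad\|\psi^1\|_{L^1(B_1)}\le C\theta^{1/2}Q^{1/4},\label{s1}\\
\|W^{-1}\psi^1\|_4\le C\lambda^{1/4},\qquad\|W^{-1/2}\nabla\psi^1\|_{4/3}\le C\theta^{1/2}\lambda^{1/4}.\label{s2}
\end{gather}
For $L\ge2$, the set of $\rho$ for which $\partial B_\rho$ meets $\{W>L\theta\}$ has measure at most $C/L$.
\end{lem}

\begin{proof}
Write $g=1_{B_1}|d\phi|^2$, and let $B$ be any ball. On $B$ we have $\cM_2(1_{\R^3\setminus3B}\,g)\le2\inf_BW$. Also $\cM_2(1_{3B}\,g)\le|x|^{-1}*(1_{3B}\,g)$. Minkowski's inequality then yields
\begin{equation}\label{A1}
\Big(\frac1{|B|}\int_BW^s\Big)^{1/s}\le C_s\inf_BW\qquad(1\le s<3).
\end{equation}
In particular $\|W\|_{L^{4/3}(B_1)}\le C\theta$, since $W\le2\theta$ outside $B_2$. Moreover $W^2\in A_1$, so
\[
W^{-2}\in A_2,\qquad W^{-4}\in A_3,\qquad W^{-2/3}\in A_{4/3},
\]
with absolute constants. If $|F|\le C1_{B_1}|d\phi||f|$, it follows from \eqref{mw} that
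\begin{equation}\label{gain}
\|W^{-j/2}\,\Gamma*F\|_4\le C\|W^{-(j-1)/2}f\|_4\qquad(j=1,2).
\end{equation}

First let $\psi'=\Gamma*(1_{B_1}\pd\psi)$. By \eqref{gain}, $\|W^{-1/2}\psi'\|_4\le C\lambda^{1/4}$. By Young's inequality, $\|\psi'\|_{L^1(B_1)}\le C\theta^{1/2}\lambda^{1/4}$. So the harmonic spinor $\psi-\psi'$ is bounded on $B_{7/8}$ by $C\theta^{1/2}\lambda^{1/4}$. Since $W\ge\theta$, we obtain
\[
\|W^{-1/2}\psi\|_{L^4(B_{7/8})}\le C\lambda^{1/4}.
\]

Now put $\psi^1=\Gamma*(1_{B_{7/8}}\pd\psi)$. The first inequality in \eqref{s2} is \eqref{gain} with $j=2$. For the second, the weighted singular integral estimate gives
\[
\|W^{-1/2}\nabla\psi^1\|_{4/3}\le C\|d\phi\|_{L^2(B_1)}\|W^{-1/2}\psi\|_{L^4(B_{7/8})}.
\]
Next, $\|\psi^1\|_{L^1(B_1)}\le\|W^{-1}\psi^1\|_4\|W\|_{L^{4/3}(B_1)}\le C\theta\lambda^{1/4}=C\theta^{1/2}Q^{1/4}$. Interior estimates for $\psi^0=\psi-\psi^1$ complete \eqref{s1}.

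By Vitali's lemma, $\{W>L\theta\}$ is covered by balls whose radii have sum at most $5/(L-1)$. This gives the last assertion.
\end{proof}

\begin{lem}\label{sphere}
In the situation of Lemma \ref{split} there is $\rho\in(1/2,5/8)$ such that
\begin{gather}
\int_{B_1\cap\{||x|-\rho|<s\}}|d\phi|^2\le C\theta s\qquad(s>0),\label{shell}\\
\theta(B_r(x))\le C\theta,\quad\lambda(B_r(x))\le C\lambda\qquad(|x|=\rho,\ r\le1/8).\label{good}
\end{gather}
\end{lem}

\begin{proof}
The measure $(\theta^{-1}|d\phi|^2+\lambda^{-1}|\psi|^4+\lambda^{-1}|W^{-1}\psi^1|^4)\,dx$ on $B_1$ has mass at most $C$. Apply the one-dimensional maximal inequality to its image under $x\mapsto|x|$. We find $\rho\in(1/2,5/8)$ such that each shell $\{||x|-\rho|<s\}$ has mass at most $Cs$. This gives \eqref{shell} and the bounds for $e$ and $\lambda$. It also gives $W(x)\le C\theta$ for $|x|=\rho$. By \eqref{A1},
\[
\int_{B_r(x)}|\psi^1|\le\|W^{-1}\psi^1\|_{L^4(B_r(x))}\|W\|_{L^{4/3}(B_r(x))}\le C(\lambda r)^{1/4}r^{9/4}\theta\le Cr^{5/2}\theta^{1/2}.
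\]
Together with the bound for $\psi^0$ in \eqref{s1}, this proves \eqref{good}.
\end{proof}

We shall take limits in the following situation. Let $U$ be a ball or $\R^3$. Let $(\phi_k,\psi_k)$ be solutions on domains exhausting $U$, each smooth except possibly at one point. Let $\theta_k>0$ and $\lambda_k\ge1$ satisfy $Q_k:=\theta_k^2\lambda_k\to0$. Assume that for each ball $B\Subset U$, the $k$th solution has $\theta(B)\le C_B\theta_k$ and $\lambda(B)\le C_B\lambda_k$ when $k$ is large. With suitable constants $c_k$, put
\[
u_k=\theta_k^{-1/2}(\phi_k-c_k),\qquad\xi_k=\theta_k^{-1/2}\psi_k .
\]
Pass to a subsequence. Then $u_k\rightharpoonup u$ in $W^{1,2}_{loc}$. By \eqref{s1}, $\xi_k$ converges strongly in $L^1_{loc}$ to a harmonic spinor $\xi$. As Radon measures,
\[
|du_k|^2dx\rightharpoonup\mu=|du|^2dx+\nu,\quad\nu\ge0,\qquad\lambda_k^{-1}|\psi_k|^4dx\rightharpoonup\sigma .
\]

\begin{lem}\label{limit}
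Let $Z\subset U$ be relatively closed, with locally finite $\cH^1$ measure. Suppose each point of $U\setminus Z$ has a neighborhood in which, for large $k$, the solutions are smooth and all balls have $e\le\delta$. Then:
\begin{enumerate}
\item $(u_k,\xi_k)\to(u,\xi)$ in $C^1_{loc}(U\setminus Z)$, and $\nu$ is supported in $Z$;
\item $u$ is harmonic on $U$;
\item if $B_\rho(y)\Subset U$, $\partial B_\rho(y)\cap Z=\emptyset$, and the solutions are smooth in $B_\rho(y)\setminus\{y\}$, then $\nu(B_\rho(y))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{morrey} gives (1). With \eqref{ext} it also gives $\Delta u_k\to0$ locally uniformly off $Z$. A set of finite $\cH^1$ measure in $\R^3$ has zero $2$-capacity \cite[Section 4.7]{EG}, and $u\in W^{1,2}_{loc}$. This proves (2).

For (3), take $\chi=1$ in \eqref{poh}, divide by $\theta_k$ and let $k\to\infty$. The left side tends to $\mu(B_\rho(y))$. The right side tends to the same expression for $(u,\xi)$. This pair is a smooth solution with flat target, so that expression equals $\int_{B_\rho(y)}|du|^2$.
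\end{proof}

\subsection{The theorem in dimension three}
Call a ball $B_r(y)$ \emph{marked} if $e(B_s(y))\ge\delta$ for some $s\le r$. The next proposition takes the place of the monotonicity formula.

\begin{pro}\label{key}
There is $\ve_0=\ve_0(N)>0$ such that $Q(B)\ge\ve_0$ whenever $B$ is marked and the solution is smooth near $\overline B$.
\end{pro}

\begin{proof}
Suppose not, and take a sequence of marked balls with $Q\to0$.

\emph{Step 1: a nearly minimal ball.} For a fixed smooth solution, the radii $s$ with $e(B_s(y))\ge\delta$ are bounded below. Hence $Q$ has a positive infimum on the marked balls contained in the given one. Choose a ball within a factor $2$ of this infimum and rescale it to $B_1$. We obtain solutions $(\phi_k,\psi_k)$, smooth near $\overline B_1$, for which $B_1$ is marked. Let $\theta_k=\theta(B_1)$ and $\lambda_k=\lambda(B_1)$. Then $Q_k\to0$, and
\begin{equation}\label{min}
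Q(B)\ge Q_k/2\qquad\text{for every marked }B\subset B_1 .
\end{equation}

Let $Z_k$ be the set of $y\in\overline B_{3/4}$ with $e(B_s(y))\ge\delta$ for some $s\le1/4$. It is compact, by smoothness. Any such $s$ is at most $\theta_k/\delta$, and $0\in Z_k$ for large $k$. Let $\rho_k$ be given by Lemma \ref{sphere}. If $y\in Z_k$ has distance $t$ from $\partial B_{\rho_k}$, then \eqref{shell} gives $\delta s\le C\theta_k(s+t)$. Thus, for large $k$,
\begin{equation}\label{radii}
s\le C\theta_kt .
\end{equation}
In particular $t_k=\operatorname{dist}(Z_k,\partial B_{\rho_k})>0$. After passing to a subsequence there are two cases.

In Case A, $t_k$ is bounded below. We keep the solutions and take $U=B_{3/4}$.

In Case B, $t_k\to0$. Choose $x_k\in\partial B_{\rho_k}$ nearest to $Z_k$, rescale $B_{t_k}(x_k)$ to $B_1$, and take $U=\R^3$. We keep the notation for the rescaled solutions and sets, and we keep the numbers $\theta_k,\lambda_k$. By \eqref{good}, for every $R$ and all large $k$,
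\begin{equation}\label{entire}
\theta(B_R)\le C\theta_k,\qquad\lambda(B_R)\le C\lambda_k,
\end{equation}
with $C$ independent of $R$.

In both cases form $u,\xi,\mu,\nu,\sigma$ as above. After a further subsequence, the $Z_k$ converge locally in the Hausdorff sense to a relatively closed set $Z\subset U$.

\emph{Step 2: $Z$ is the support of $\nu$.} Let $y_k\in Z_k$ tend to $y\in Z$. By \eqref{radii}, the corresponding radii $s$ tend to $0$, also after the rescaling of Case B. So for each small $r$, the ball $B_r(y_k)$ is marked when $k$ is large. Divide \eqref{min} by $Q_k$ and pass to the limit. Since $\xi$ is locally bounded, we get
\begin{equation}\label{dens}
\Big(\frac{\mu(\overline B_r(y))}r+C_yr\Big)^2\Big(1+\frac{\sigma(\overline B_r(y))}r\Big)\ge\frac12 .
\end{equation}
It follows that $(\mu+\sigma)(\overline B_r(y))\ge r/4$ for all small $r$. Hence $Z$ has locally finite $\cH^1$ measure, and Lemma \ref{limit} applies. In particular $u$ is smooth. If $\nu$ vanished near $y$, then $\mu(\overline B_r(y))=O(r^3)$, and the left side of \eqref{dens} would be $O(r)$. Therefore $Z=\operatorname{supp}\nu$.

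In Case A, let $\rho=\lim\rho_k$. Then $\partial B_\rho$ misses $Z$, so $\nu(B_\rho)=0$ by Lemma \ref{limit}(3). This contradicts $0\in Z$. From now on we are in Case B.

\emph{Step 3: the limit in Case B.} By \eqref{entire}, $\mu(B_R)\le CR$ and $\int_{B_R}|\xi|\le CR^{5/2}$ for all $R$. The mean value property shows that $u$ is constant and $\xi=0$. So $\mu=\nu$. The rescaled spheres converge to a plane, which we take to be $\{x_3=0\}$. By \eqref{shell},
\begin{equation}\label{slab}
\nu(\{|x_3|<s\})\le Cs\qquad(s>0).
\end{equation}
By the choice of $t_k$, the set $Z$ misses $\{|x_3|<1\}$ and is not empty. We may therefore assume that the restriction $\nu^+$ of $\nu$ to $\{x_3>0\}$ is nonzero.

We claim that $\nu^+(B_\rho(y))/\rho$ is nondecreasing in $\rho$ for every $y\in\R^3$. Let $\chi=\chi(x_3)\in[0,1]$ be smooth, equal to $0$ for $x_3\le-1/2$ and to $1$ for $x_3\ge1/2$. Put $m_k(\rho)=\int_{B_\rho(y)}\chi|du_k|^2$, and fix $0<\rho_1<\rho_2$. By Lemma \ref{limit}(1), $T/\theta_k\to0$ locally uniformly on the support of $\nabla\chi$. So \eqref{poh} gives, uniformly on $[\rho_1,\rho_2]$,
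\begin{equation}\label{mono}
\Big(\frac{m_k}\rho\Big)'\ge-\frac1\rho\int_{\partial B_\rho(y)}|\xi_k||\nabla\xi_k|-o(1).
\end{equation}

Apply Lemma \ref{split} on $B_{2\rho_2}(y)$, with $\theta$ and $\lambda$ fixed multiples of $\theta_k$ and $\lambda_k$. Write $\xi_k=\xi_k^0+\xi_k^1$ accordingly, and fix $L$. Since $\xi=0$, we have $\xi_k^0\to0$ in $C^1(B_{\rho_2}(y))$. On $G_k=B_{\rho_2}(y)\cap\{W\le L\theta\}$, \eqref{s2} gives
\[
\|\xi_k^1\|_{L^4(G_k)}+\|\nabla\xi_k^1\|_{L^{4/3}(G_k)}\le C_L\theta_k^{1/2}\lambda_k^{1/4}=C_LQ_k^{1/4}.
\]
Hence $\int_{G_k}|\xi_k||\nabla\xi_k|\to0$. We use \eqref{mono} for those $\rho$ with $\partial B_\rho(y)\subset G_k$. The other radii in $[\rho_1,\rho_2]$ have measure at most $C/L$, and for them we use $(m_k/\rho)'\ge-m_k/\rho^2\ge-C$. Integrating, we find
\[
m_k(\rho_2)/\rho_2-m_k(\rho_1)/\rho_1\ge-o(1)-C/L .
\]
Let $k\to\infty$ and then $L\to\infty$. This proves the claim for radii outside a countable set, and then for all radii by left continuity.

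\emph{Step 4: conclusion.} The limit $a=\lim_{\rho\to\infty}\nu^+(B_\rho(y))/\rho$ is positive, finite and independent of $y$. By Step 3, $\nu^+(B_\rho(y))\le a\rho$ for all balls. Let $\bar\nu$ be a limit of the measures $R^{-1}\nu^+(R\,\cdot)$ as $R\to\infty$. Then
\[
\bar\nu(B_\rho(y))\le a\rho=\bar\nu(B_\rho(0))\qquad\text{for all }y,\rho .
\]
Consequently the function $\Phi(y)=\int\exp(-|x-y|^2)\,d\bar\nu(x)$ has a maximum at $0$. On the other hand, $\bar\nu$ is nonzero and supported in $\{x_3\ge0\}$, and by \eqref{slab} it gives no mass to $\{x_3=0\}$. So $\partial_3\Phi(0)=2\int x_3\exp(-|x|^2)\,d\bar\nu>0$, a contradiction.
\end{proof}

\begin{cor}\label{apriori}
There is $\ve_1=\ve_1(N)>0$ such that a smooth solution on $B_1$ with $Q(B_1)\le\ve_1$ has $e(B)<\delta$ for all $B\subset B_{1/2}$, and
\[
\sup_{B_{1/4}}(|d\phi|+|\psi|+|\nabla\psi|)\le C\theta(B_1)^{1/2}.
\]
\end{cor}

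\begin{proof}
Let $B_s(y)\subset B_{1/2}$ and $r=\max(s,1/4)$. Then $Q(B_r(y))\le4^{11}\ve_1$, so $B_r(y)$ is not marked if $\ve_1$ is small. Since $\theta\le Q^{1/2}$, Lemma \ref{morrey} applies on $B_{1/2}$.
\end{proof}

\begin{thm}[Removable singularity theorem in dimension three]\label{three}
Let $B$ be a relatively compact geodesic ball with center $p$ in a spin $3$-manifold, and let $\Lambda>0$. There are $\ve,C>0$, depending only on $B$, $N$ and $\Lambda$, with the following property. Every smooth Dirac-harmonic map on $B\setminus\{p\}$ with
\[
\int_B|d\phi|^2\le\ve,\qquad\int_B|\psi|^4\le\Lambda
\]
extends smoothly to $B$, and satisfies $|d\phi|+|\psi|+|\nabla\psi|\le C$ on $\frac12B$.
\end{thm}

The harmonic map $x/|x|$ shows that smallness cannot be omitted.

\begin{proof}[Proof for $B=B_1\subset\R^3$]
\emph{Step 1: $Q$ is small at a fixed scale.} Let $\ve\le1$. The spinor $\psi'=\Gamma*(1_{B_1}\pd\psi)$ has norm at most $C\ve^{1/2}\Lambda^{1/4}$ in $L^1(B_1)$. The harmonic spinor $\psi-\psi'$ is therefore bounded on $B_{3/4}$ by $C\Lambda^{1/4}$. For $x\in B_{1/2}$ and $r\le1/4$ we get
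\[
\theta(B_r(x))\le C_\Lambda(r+\ve r^{-5}),\qquad\lambda(B_r(x))\le C_\Lambda/r .
\]
With $\ve=r^6$ this gives $Q(B_r(x))\le C_\Lambda r$, which is as small as we wish. Once smoothness is known, the asserted estimate follows from Corollary \ref{apriori}. For smoothness we may rescale and assume that $Q(B_1)$ is small.

\emph{Step 2: decay at the puncture.} We claim that there are $\kappa\in(0,1/4)$ and $\ve_2>0$ such that
\[
Q(B_1)\le\ve_2\quad\Longrightarrow\quad\theta(B_\kappa)\le\kappa^{3/4}\theta(B_1).
\]
Fix $\kappa$, and suppose this fails along a sequence with $Q(B_1)\to0$. Take $\theta_k=\theta(B_1)$ and $\lambda_k=\lambda(B_1)$. By Corollary \ref{apriori}, Lemma \ref{limit} applies with $U=B_1$ and $Z=\{0\}$. It shows that $u$ is harmonic and $\nu=0$. Since $\|du\|_2\le1$ and $\|\xi\|_1\le1$, interior estimates give
\[
\lim_{k\to\infty}\frac{\theta(B_\kappa)}{\theta_k}=\frac1\kappa\int_{B_\kappa}|du|^2+\Big(\kappa^{-5/2}\int_{B_\kappa}|\xi|\Big)^2\le C_0\kappa,
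\]
with an absolute constant $C_0$. This is a contradiction if $C_0\kappa<\kappa^{3/4}$.

\emph{Step 3: regularity.} As $\lambda(B_\kappa)\le\lambda(B_1)/\kappa$, Step 2 gives $Q(B_\kappa)\le\kappa^{1/2}Q(B_1)$. So it can be iterated, and we obtain $\theta(B_r)\le Cr^{3/4}$ and $Q(B_r)\le Cr^{1/2}$. Corollary \ref{apriori} on $B_{|x|/2}(x)$ now shows that, near $0$,
\[
|d\phi|\le C|x|^{-5/8},\qquad|\psi|\le C|x|^{-1/8}.
\]
By \eqref{ext}, $|\pd\psi|\le C|x|^{-3/4}$ and $|\Delta\phi|\le C|x|^{-5/4}$. Hence, near $0$, $\psi\in W^{1,s}$ for all $s<4$ and $d\phi\in L^s$ for all $s<12$. Then $\Delta\phi\in L^4$, so $d\phi$ and $\psi$ are H\"older continuous. Schauder theory gives smoothness.
\end{proof}

\subsection{General metrics}\label{curved}
We complete the proof of Theorem \ref{three} by listing the changes needed for a curved domain. Use small geodesic balls, and add the radius $r$ to $\theta(B_r(x))$. Take normal coordinates and a radially parallel spinor frame. Dilation to the unit ball then gives a metric that differs from the Euclidean one by $O(r^2)=O(\theta^2)$ in every $C^j$. This bound persists under the dilation in Case B. Geodesic and coordinate balls are thus comparable, and all limits taken above are Euclidean. There are three changes.

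(i) Extend the rescaled metric to a nearly flat metric on a fixed $3$-torus with nontrivial spin structure. Its Dirac operator is invertible, and the inverse replaces convolution with $\Gamma$. It is a pseudodifferential operator of order $-1$, with uniform bounds. So its kernel is $O(|x-y|^{-2})$, and its gradient is a Calder\'on--Zygmund operator. Together with interior elliptic estimates, this is all that was used in Lemmas \ref{morrey}--\ref{sphere}.

(ii) The term added to $\theta$ contributes at most $r$ inside the first bracket of \eqref{dens}. In Steps 1 and 2 of the last proof it contributes at most $Cr$ and $\kappa$ respectively. Terms of these sizes are already present.

(iii) Lemma \ref{cons} holds for any metric. Identity \eqref{poh}, applied on coordinate balls, acquires errors bounded by $C\theta^2$ times the integrals of $|T|$ over the ball and over its boundary. In Lemma \ref{limit}(3) the boundary error is $o(\theta)$ by $C^1$ convergence. In \eqref{mono} it is integrated in $\rho$ and becomes a volume integral. Finally, \eqref{ext} and the $L^{4/3}$ estimate for $\pd$ give $\|\nabla\psi\|_{4/3}\le C\theta^{1/2}\lambda^{1/4}$ locally. Therefore, locally,
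\[
\theta^2\int|T|\le C\theta^2\big(\theta+\|\psi\|_4\|\nabla\psi\|_{4/3}\big)\le C\theta^{5/2}\lambda^{1/2}=C\theta^{3/2}Q^{1/2}=o(\theta).
\]
All these errors vanish in the limit after division by $\theta_k$. This proves Theorem \ref{three} in general. \qed

\end{document}
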